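\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\pExp}{Exp}
\DeclareMathOperator{\pLog}{Log}
\DeclareMathOperator{\Sym}{Sym}

\title{Integrality of HLV kernels via Nahm sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mellit's theorem that the logarithmic kernel of Hausel, Letellier and Rodriguez-Villegas has coefficients in $\Z[q,t]$, for every genus and every number of punctures. Macdonald's branching rule turns the exponential kernel into a Nahm sum, and integrality for Nahm sums follows from the $q$-binomial theorem by induction.
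\end{abstract}

\maketitle

\section{Introduction}
Let $g,n\geq 0$ be integers, to be thought of as the genus of a curve and its number of punctures. With alphabets $X_1,\ldots,X_n$ and variables $u_1,\ldots,u_g,q,t,T$ one forms the \emph{exponential HLV kernel}
\begin{equation}\label{eq:omega}
\Omega=\sum_{\lambda\in\cP}\frac{\prod_{i=1}^n\tilde H_\lambda[X_i;q,t]\,\prod_{j=1}^g N_\lambda(u_j;q,t)}{N_\lambda(1;q,t)}\,T^{|\lambda|}.
\end{equation}
Here $\cP$ is the set of partitions, $\tilde H_\lambda$ is the modified Macdonald polynomial, and
\[
N_\lambda(u;q,t)=\prod_{s\in\lambda}(q^{a(s)}-ut^{l(s)+1})(q^{a(s)+1}-u^{-1}t^{l(s)}),
\]
where $a(s)$ and $l(s)$ are the arm and the leg of the cell $s$. The \emph{logarithmic HLV kernel} is
\[
\HH=-(1-q)(1-t)\pLog\Omega.
\]
By the \emph{coefficients} of such a series we mean the elements of $\Q(q,t)$ that multiply the monomials in $T$, the $u_j^{\pm1}$ and the letters of the $X_i$.

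These series were introduced by Hausel, Letellier and Rodriguez-Villegas \cite{HLV} in a conjectural formula for the mixed Hodge polynomials of character varieties. For the version with the variables $u_j$ see \cite{CV}. The polynomiality part of the conjecture was settled by Mellit \cite[Section 7]{Mel}:

\begin{thm*}
For all $g,n\geq0$, every coefficient of $\HH$ belongs to $\Z[q,t]$.
\end{thm*}

Mellit's proof, the only one we know of, expands the logarithms of scalar products and traces as sums over colored graphs, and proves a divisibility property for each graph. Combined with the five-term relation of \cite{GM}, this gives a recursion that controls the kernel of the operator $\nabla$. Then $\Omega$ is assembled from $\nabla$ by means of Tesler's identity and a formula of \cite{CV} for $N_\lambda$. Our proof needs none of these steps. It works directly with the sum \eqref{eq:omega} and treats $q$ and $t$ one at a time. It has two parts.

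\subsection{Nahm sums}
A Nahm sum is a series $\sum_m\gamma(m)z^m/\prod_i(q;q)_{m_i}$, where $\gamma(m)$ is a suitably signed power of $q$ with quadratic exponent. By a theorem of Kontsevich and Soibelman \cite[Section 6.1]{KS}, its plethystic logarithm times $1-q$ has coefficients in $\Z[q^{\pm1}]$; see also \cite{Efi}. We prove this from scratch in Section \ref{sec:nahm}. The two moves we use are the unlinking and the redundant pair of nodes of Ekholm, Kucharski and Longhi \cite{EKL}. Linking and unlinking were already used in \cite{JKLNS} to reduce the theorem to the one-variable sums studied in \cite{Rei}. We arrange that reduction as an induction on the degree, and the second move then settles the one-variable case too.

Our main observation, in Section \ref{sec:expansion}, is that $\Omega$ becomes a Nahm sum, to any given order in $T$, after a change of variables and expansion in $t^{-1}$. To see this we trade $q$-Pochhammer symbols for new summation variables, a device familiar from the knots-quivers correspondence \cite{KRSS}. Consequently the coefficients of $\HH$ lie in $\Z[q^{\pm1}]((t^{-1}))$. This removes the poles where $q$ is a root of unity, and by symmetry those where $t$ is.

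\subsection{Mixed poles}
The expansion says nothing about denominators such as $q-t$. These cancel in $\Omega$ itself, before any logarithm is taken. Cancellation of this kind is well known from localization on the Hilbert scheme of the plane. In Section \ref{sec:mixed} we derive it from Macdonald's difference operators and the plethystic formula of Garsia and Tesler \cite{GT}, an older and less explicit form of Tesler's identity. The two parts are put together in Section \ref{sec:HLV}. All the results that we quote are classical and are stated in Section \ref{sec:notations}.

\section{Notations}\label{sec:notations}
We write $\cP_N$ for the set of partitions of $N$, $\lambda'$ for the conjugate of $\lambda$, and $\Sym_N$ for the symmetric functions of degree $N$ over $\Q$. Square brackets denote plethystic substitution. The operation $p_k$ raises every variable, including $q$ and $t$, to the $k$-th power. The inverse of $\pExp[G]=\exp\sum_{k\geq1}p_k[G]/k$ is
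\begin{equation}\label{eq:Log}
\pLog F=\sum_{k\geq1}\frac{\mu(k)}{k}\,p_k[\log F].
\end{equation}
It turns products into sums, and it commutes with substitutions that commute with all $p_k$, such as replacing a variable by a monomial or by $0$. By \eqref{eq:Log}, if the coefficients of $\Omega$ lie in a ring between $\Q[q,t]$ and $\Q(q,t)$ that is stable under all $p_k$, then so do those of $\HH$.

\subsection{The $q$-binomial theorem}
Put
\[
(y;q)_k=\prod_{i=0}^{k-1}(1-yq^i),\qquad (q)_k=(q;q)_k,\qquad (y)_\infty=(y;q)_\infty,
\]
and $\theta(k)=(-1)^kq^{k(k-1)/2}$ for $k\in\Z$. The $q$-binomial theorem says that $\sum_{k\geq0}(y;q)_kz^k/(q)_k=(yz)_\infty/(z)_\infty$. It contains Euler's identities
\begin{equation}\label{eq:euler}
\frac1{(z)_\infty}=\sum_{k\geq0}\frac{z^k}{(q)_k}=\pExp\left[\frac z{1-q}\right],\qquad
(z)_\infty=\sum_{k\geq0}\frac{\theta(k)z^k}{(q)_k},
\end{equation}
through which we regard $(z)_\infty$ as an element of $\Q(q)[[z]]$. We need two consequences:
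\begin{align}
\frac{(y;q)_k}{(q)_k}&=\sum_{i+j=k}\frac{\theta(j)\,y^j}{(q)_i(q)_j},\label{eq:split}\\
\frac{q^{ab}}{(q)_a(q)_b}&=\sum_{k=0}^{\min(a,b)}\frac{\theta(k)}{(q)_{a-k}(q)_{b-k}(q)_k}.\label{eq:unlink}
\end{align}
The first is the coefficient of $z^k$ in the $q$-binomial theorem. The second is the coefficient of $z^ay^b$ in
\[
\sum_{a\geq0}\frac{z^a}{(q)_a\,(yq^a)_\infty}
=\frac1{(y)_\infty}\sum_{a\geq0}\frac{(y;q)_a}{(q)_a}z^a
=\frac{(yz)_\infty}{(y)_\infty(z)_\infty}.
\]
For $a\in\Z$ and $k\geq0$ we set $\qbin ak=(q^{a-k+1};q)_k/(q)_k$. This vanishes if $0\leq a<k$.

\subsection{Arms and legs}
For a partition $\lambda$ let
\[
\nu(\lambda)=\sum_{s\in\lambda}l(s),\qquad
B_\lambda=\sum_{i\geq 1} t^{i-1}\frac{1-q^{\lambda_i}}{1-q},\qquad
c_\lambda(z)=\prod_{s\in\lambda}(1-zq^{a(s)}t^{l(s)}).
\]
The cells of row $i$ with leg $j-i$ are those in columns $\lambda_{j+1}+1,\ldots,\lambda_j$. Hence, if $\lambda$ has at most $r$ parts, the pairs $(a(s),l(s))$ are, with multiplicity,
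\begin{equation}\label{eq:armleg}
(a,\,j-i)\qquad(1\leq i\leq j\leq r,\quad \lambda_i-\lambda_j\leq a<\lambda_i-\lambda_{j+1}).
\end{equation}

\subsection{Macdonald polynomials}
The modified polynomials are defined in terms of Macdonald's $P_\lambda$ by
\begin{equation}\label{eq:HP}
\tilde H_\lambda[(1-t)X;q,t^{-1}]=t^{-\nu(\lambda)}c_\lambda(t)\,P_\lambda[X;q,t].
\end{equation}
We use the following four facts.

\smallskip\noindent(M1) \emph{Basic properties} (see \cite{GHT}). The coefficients of $\tilde H_\lambda$ lie in $\Z[q,t]$. We have $\tilde H_\lambda[1;q,t]=1$ and $\tilde H_{\lambda'}[X;t,q]=\tilde H_\lambda[X;q,t]$. The Cauchy identity, with one alphabet set to $1$, reads
\[
\sum_{\lambda\in\cP_N}\frac{\tilde H_\lambda[X;q,t]}{N_\lambda(1;q,t)}=h_N\left[\frac{-X}{(1-q)(1-t)}\right].
\]

\smallskip\noindent(M2) \emph{The branching rule} (\cite[VI.7 and p.~342]{Mac}; in this form, \cite[Section 1]{LW}). If $\lambda$ has at most $k$ parts, then
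\[
P_\lambda(x_1,\ldots,x_k)=\sum_\mu\psi_{\lambda/\mu}\,x_k^{|\lambda|-|\mu|}P_\mu(x_1,\ldots,x_{k-1}),
\]
where $\mu=(\mu_1,\ldots,\mu_{k-1})$ is subject to $\lambda_i\geq\mu_i\geq\lambda_{i+1}$, and
\[
\psi_{\lambda/\mu}=\prod_{1\leq i\leq j<k}
\frac{\varphi(q^{\mu_i-\mu_j}t^{j-i})\,\varphi(q^{\lambda_i-\lambda_{j+1}}t^{j-i})}
{\varphi(q^{\lambda_i-\mu_j}t^{j-i})\,\varphi(q^{\mu_i-\lambda_{j+1}}t^{j-i})},
\qquad\varphi(z)=\frac{(tz)_\infty}{(qz)_\infty}.
\]

\smallskip\noindent(M3) \emph{Macdonald's operators} \cite[VI.3 and VI.4]{Mac}. For $1\leq k\leq N$ there is a linear operator on the symmetric polynomials in $x_1,\ldots,x_N$ over $\Z[q,t]$ that multiplies each $P_\lambda$ by the elementary symmetric polynomial $e_k(q^{\lambda_1}t^{N-1},q^{\lambda_2}t^{N-2},\ldots,q^{\lambda_N})$.

\smallskip\noindent(M4) \emph{The Garsia--Tesler formula} (\cite{GT}; see also \cite{GHT}). For each $\rho\in\cP_N$ there is a symmetric function $k_\rho$ over $\Z[q^{\pm1},t^{\pm1}]$ such that, for all $\lambda\in\cP_N$, the coefficient of the Schur function $s_\rho$ in $\tilde H_\lambda$ is $k_\rho[B_\lambda]$.

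\section{Nahm sums}\label{sec:nahm}
\begin{defn}
A \emph{weight} on $\Z^v$ is a finite product of functions $m\mapsto\theta(\alpha(m))^{\pm1}$, where each $\alpha:\Z^v\to\Z$ is linear. The \emph{Nahm sum} of a weight $\gamma$ is
\[
F_\gamma(z_1,\ldots,z_v)=\sum_{m\in\Z_{\geq0}^v}\frac{\gamma(m)z^m}{(q)_m},\qquad z^m=\prod_iz_i^{m_i},\quad (q)_m=\prod_i(q)_{m_i}.
\]
\end{defn}

Weights form a group, and the composition of a weight with a linear map is a weight. We have
\[
\theta(a+b)=\theta(a)\theta(b)q^{ab},\qquad\theta(-a)=\theta(a)q^a,\qquad q^{a^2}=\theta(a)^2q^a.
\]
So $q^{\alpha(m)}$ and $q^{\alpha(m)\beta(m)}$ are weights for all linear $\alpha,\beta$, and the group of weights is generated by the functions $\theta(m_i)$, $q^{m_i}$ and $q^{m_im_j}$ with $i\neq j$.

\begin{thm}[Kontsevich--Soibelman]\label{thm:nahm}
For every weight $\gamma$ we have
\[
(1-q)\pLog F_\gamma\in\Z[q^{\pm1}][[z_1,\ldots,z_v]].
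\]
\end{thm}
\begin{proof}
Let $L_\gamma(d)\in\Q(q)$ be the coefficient of $z^d$ in this series, and let $\equiv$ denote congruence modulo the additive subgroup $\Z[q^{\pm1}]$. We prove $L_\gamma(d)\equiv0$ by induction on $D=\sum_id_i$, for all $v$ and $\gamma$ at once. Since $L_\gamma(0)=0$, we assume $D\geq1$.

\emph{Case 1: $d$ has at least two nonzero entries.} Take any $i\neq j$, and let $\varepsilon$ be the sum of the $i$-th and $j$-th basis vectors of $\Z^v$. Applying \eqref{eq:unlink} with $(a,b)=(m_i,m_j)$ gives
\[
F_{\gamma q^{m_im_j}}(z)=F_{\gamma'}(z,z_iz_j),\qquad\text{where }\gamma'(m,k)=\gamma(m+k\varepsilon)\,\theta(k)
\]
is a weight on $\Z^{v+1}$. Therefore
\[
L_{\gamma q^{m_im_j}}(d)=\sum_{k=0}^{\min(d_i,d_j)}L_{\gamma'}(d-k\varepsilon,k).
\]
The term $k=0$ is $L_\gamma(d)$, because $F_{\gamma'}(z,0)=F_\gamma(z)$. The entries of $(d-k\varepsilon,k)$ add up to $D-k$, so the other terms are $\equiv0$ by induction. Thus the class of $L_\gamma(d)$ does not change when $\gamma$ is multiplied or divided by any $q^{m_im_j}$ with $i\neq j$. In this way we reach a weight of the form $\prod_i\gamma_i(m_i)$. For such a weight $\pLog F_\gamma=\sum_i\pLog F_{\gamma_i}(z_i)$, which has no term $z^d$.

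\emph{Case 2: $d$ has one nonzero entry.} Setting the other variables to $0$, we may assume that $v=1$ and $\gamma(m)=\theta(m)^aq^{bm}$ with $a,b\in\Z$. Consider the weight $\gamma''(i,j)=\gamma(i+j)\theta(j)$. By \eqref{eq:split} with $y=1$ we have $F_{\gamma''}(z,z)=1$. Using Case 1 for the terms with $i,j>0$, we get
\[
0=\sum_{i+j=D}L_{\gamma''}(i,j)\equiv L_{\gamma''}(D,0)+L_{\gamma''}(0,D)=L_\gamma(D)+L_{\gamma\theta}(D).
\]
So the claims for $a$ and for $a+1$ are equivalent. For $a=0$ the claim holds because $(1-q)\pLog F_\gamma=q^bz$ by \eqref{eq:euler}.
\end{proof}

\section{Expansion of the kernel}\label{sec:expansion}
\subsection{Nahm functions}
Take finitely many variables other than $q$, and assign an integer degree to each. Call a Laurent monomial in them \emph{small} if its degree is positive. Let $\Lambda$ be the ring of series in Laurent monomials, with coefficients in $\Q(q)$, that have only finitely many terms below any given degree. Substituting small monomials for the $z_i$ defines a homomorphism $\Q(q)[[z_1,\ldots,z_v]]\to\Lambda$ that commutes with $\pLog$.

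\begin{defn}
A function $f:\Z^r\to\Lambda$ is a \emph{Nahm function} if
\[
f(\lambda)=\sum_{m\in\Z_{\geq0}^v}\frac{\gamma(\lambda,m)z^m}{(q)_m}
\]
for some weight $\gamma$ on $\Z^{r+v}$ and some small monomials $z_1,\ldots,z_v$. We use the same name for the restriction of $f$ to partitions with at most $r$ parts.
\end{defn}

For $r=0$ this is a Nahm sum evaluated at small monomials.

\begin{lem}\label{lem:rules}
Let $z$ be a small monomial and $\alpha:\Z^r\to\Z$ an affine function.
\begin{itemize}
\item[(a)] Nahm functions are closed under products and under composition with linear maps $\Z^{r'}\to\Z^r$.
\item[(b)] $(zq^{\alpha(\lambda)})_\infty$ and its reciprocal are Nahm functions.
\item[(c)] If $f(\lambda,k)$ is a Nahm function on $\Z^{r+1}$, then
\[
\sum_{k\geq0}\frac{z^k}{(q)_k}f(\lambda,k)\qquad\text{and}\qquad\sum_{k\geq0}\qbin{\alpha(\lambda)}{k}z^kf(\lambda,k)
\]
are Nahm functions on $\Z^r$.
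\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from the same properties of weights, using disjoint sets of summation variables for the factors of a product. Part (b) is \eqref{eq:euler}. In the first sum of (c), $k$ is just one more summation variable. By \eqref{eq:split} the second sum equals
\[
\sum_{i,j\geq0}\frac{\theta(j)\,q^{j(\alpha(\lambda)-i-j+1)}\,z^iz^j}{(q)_i(q)_j}\,f(\lambda,i+j),
\]
which has the required form, with two more summation variables.
\end{proof}

\subsection{The factors of the kernel}
From now on $t$ is a variable of positive degree, and rational functions of $q,t$ are mapped to $\Lambda$ by expanding them in $\Q(q)((t))$.

\begin{lem}\label{lem:factors}
Let $z$ and all $x_j/x_i$ with $i<j$ be small monomials. As $\lambda$ runs over the partitions with at most $r$ parts, the following are Nahm functions:
\[
c_\lambda(z)^{\pm1},\qquad\frac{\prod_{k=1}^r(q)_{\lambda_k-\lambda_{k+1}}}{c_\lambda(q)},\qquad\frac{P_\lambda(x_1,\ldots,x_r)}{x_1^{\lambda_1}\cdots x_r^{\lambda_r}}.
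\]
\end{lem}
\begin{proof}
By \eqref{eq:armleg}, with $\lambda_{r+1}=0$,
\[
c_\lambda(z)=\prod_{1\leq i\leq j\leq r}(zt^{j-i}q^{\lambda_i-\lambda_j};q)_{\lambda_j-\lambda_{j+1}}
=\prod_{1\leq i\leq j\leq r}\frac{(zt^{j-i}q^{\lambda_i-\lambda_j})_\infty}{(zt^{j-i}q^{\lambda_i-\lambda_{j+1}})_\infty}.
\]
So Lemma \ref{lem:rules}(a),(b) applies to $c_\lambda(z)^{\pm1}$. If we put $q$ in place of $z$, the factors with $i=j$ become $(q)_{\lambda_j-\lambda_{j+1}}$, and the others still contain the small monomial $t^{j-i}$. This takes care of the second function.

For the third we construct, by induction on $k\leq r$, a Nahm function $\Phi_k$ on $\Z^k$ that agrees with $x^{-\lambda}P_\lambda(x_1,\ldots,x_k)$ on partitions. Take $\Phi_1=1$. In the formula (M2) for $\psi_{\lambda/\mu}$, the symbols $(\,\cdot\,)_\infty$ that do not involve $t$ come from the denominator of $\varphi$ in the factors with $i=j$. Their product is
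\[
\prod_{i<k}\frac{(q^{\lambda_i-\mu_i+1})_\infty\,(q^{\mu_i-\lambda_{i+1}+1})_\infty}{(q)_\infty\,(q^{\lambda_i-\lambda_{i+1}+1})_\infty}
=\prod_{i<k}\qbin{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i}.
\]
Each of the other symbols contains a positive power of $t$. By Lemma \ref{lem:rules}(a),(b), their contribution $E(\lambda,\mu)$ is a Nahm function on all of $\Z^k\times\Z^{k-1}$. Writing $\mu_i=\lambda_i-d_i$, define
\[
\Phi_k(\lambda)=\sum_{d\in\Z_{\geq0}^{k-1}}E(\lambda,\mu)\,\Phi_{k-1}(\mu)\prod_{i<k}\qbin{\lambda_i-\lambda_{i+1}}{d_i}\left(\frac{x_k}{x_i}\right)^{d_i}.
\]
This is a Nahm function by Lemma \ref{lem:rules}(a),(c). When $\lambda$ is a partition, only the terms with $\lambda_i\geq\mu_i\geq\lambda_{i+1}$ for all $i<k$ survive, and the formula is the branching rule divided by $x^\lambda$.
\end{proof}

\subsection{Summation over partitions}
\begin{prop}\label{prop:expansion}
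The expansion in $t^{-1}$ of every coefficient of $\HH$ lies in $\Z[q^{\pm1}]((t^{-1}))$.
\end{prop}
\begin{proof}
Let $\Omega'$ be obtained from $\Omega$ by replacing first $t$ by $t^{-1}$ and then each $X_i$ by $(1-t)X_i$. Both substitutions commute with $\pLog$. The inverse substitution $X_i\mapsto X_i(1+t+t^2+\cdots)$ has a matrix over $\Z[[t]]$ in the monomial basis. It therefore suffices to show that the coefficients of $(1-q)\pLog\Omega'$ lie in $\Z[q^{\pm1}]((t))$.

Fix $r\geq1$. Set $X_i=x_{i1}+\cdots+x_{ir}$, keep only the partitions with at most $r$ parts, and call the resulting series $\Omega'_r$. Every coefficient of $\pLog\Omega'$ of degree at most $r$ in $T$ is also a coefficient of $\pLog\Omega'_r$, so it is enough to treat $\Omega'_r$.

The definition of $N_\lambda$ gives
\[
N_\lambda(u;q,t^{-1})=t^{-2\nu(\lambda)-|\lambda|}\,c_\lambda(t/u)\,c_\lambda(qu).
\]
Parametrize $\lambda$ by the numbers $m_k=\lambda_k-\lambda_{k+1}\geq0$ for $1\leq k\leq r$. Then $\lambda$ depends linearly on $m$, and $|\lambda|=\sum_kkm_k$, $\nu(\lambda)=\sum_k\binom k2m_k$. With \eqref{eq:HP} we find
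\[
\Omega'_r=\sum_{m\in\Z_{\geq0}^r}\frac{z^m}{(q)_m}f(\lambda),\qquad
z_k=T^k\,t^{(2-2g-n)\binom k2+(1-g)k}\prod_{i=1}^nx_{i1}\cdots x_{ik},
\]
where
\[
f(\lambda)=\frac{(q)_m}{c_\lambda(q)}\;c_\lambda(t)^{n-1}\;\prod_{j=1}^gc_\lambda(t/u_j)\,c_\lambda(qu_j)\;\prod_{i=1}^n\frac{P_\lambda(x_{i1},\ldots,x_{ir})}{x_{i1}^{\lambda_1}\cdots x_{ir}^{\lambda_r}}.
\]
Assign the degrees $\deg u_j=1$, $\deg t=2$, $\deg x_{ik}=k$, and take $\deg T$ so large that $z_1,\ldots,z_r$ are small. The monomials $t$, $u_j$, $t/u_j$ and $x_{ik'}/x_{ik}$ for $k<k'$ are small too. By Lemma \ref{lem:factors}, $f$ is a product of Nahm functions. (The extra $q$ in $c_\lambda(qu_j)$ only shifts the affine exponents in the proof of that lemma.) Applying Lemma \ref{lem:rules}(c) to $m_1,\ldots,m_r$, we see that $\Omega'_r$ is a Nahm sum evaluated at small monomials.

By Theorem \ref{thm:nahm}, the series $(1-q)\pLog\Omega'_r\in\Lambda$ has all its coefficients in $\Z[q^{\pm1}]$. Formula \eqref{eq:Log} gives the coefficient of each $T^N$ by a finite expression, which commutes with expansion in $t$. So this series is the expansion of $(1-q)\pLog\Omega'_r$ computed over $\Q(q,t)$, and the claim follows.
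\end{proof}

\begin{example}
For $g=n=0$ and $r=1$ the construction gives
\[
\Omega'_1=\sum_{m\geq0}\frac{(tT)^m}{(q)_m}\,\frac{(tq^m)_\infty}{(t)_\infty}
=\sum_{m,i,j\geq0}\frac{\theta(i)\,q^{im}\,(tT)^m\,t^i\,t^j}{(q)_m(q)_i(q)_j}.
\]
\end{example}

\section{Mixed poles}\label{sec:mixed}
Let $R\subset\Q(q,t)$ be the ring of fractions whose denominator has the form $a(q)b(t)$ with $a,b$ nonzero polynomials. It is stable under all $p_k$.

\begin{prop}\label{prop:mixed}
The coefficients of $\Omega$, and hence those of $\HH$, lie in $R$.
\end{prop}
\begin{proof}
Fix $N\geq1$, and for $\lambda\in\cP_N$ put $y_i=q^{\lambda_i}t^{i-N}$, $1\leq i\leq N$. Call a function on $\cP_N$ \emph{tautological} if it is given by a symmetric Laurent polynomial in $y_1,\ldots,y_N$ over $R$. Such functions form an $R$-algebra. This algebra is stable under all $p_k$, and therefore under plethystic substitution into any symmetric function over $R$. The proposition follows from the next two claims.

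\emph{Claim 1: if $f$ is tautological, then $\sum_{\lambda\in\cP_N}f(\lambda)/N_\lambda(1;q,t)\in R$.}
By \eqref{eq:HP}, $\tilde H_\lambda[X;q,t]$ is proportional to $P_\lambda[X/(1-t^{-1});q,t^{-1}]$. The substitution $X\mapsto X/(1-t^{-1})$ is an automorphism of $R\otimes\Sym_N$, and in degree $N$ nothing is lost by using only $N$ variables. So (M3) shows that the operators $\tilde H_\lambda\mapsto e_k(y)\tilde H_\lambda$ preserve $R\otimes\Sym_N$. Since $e_N(y)=q^Nt^{-\binom N2}$ is a unit of $R$, the function $f$ is a polynomial over $R$ in the $e_k(y)$. Hence $\tilde H_\lambda\mapsto f(\lambda)\tilde H_\lambda$ preserves $R\otimes\Sym_N$ as well. Apply this operator to the Cauchy identity in (M1), whose right hand side lies in $R\otimes\Sym_N$, and set $X=1$.

\emph{Claim 2: the coefficients of $\tilde H_\lambda[X;q,t]$ and of $N_\lambda(u;q,t)$ are tautological.}
The function $B_\lambda=\sum_{i=1}^N(t^{i-1}-t^{N-1}y_i)/(1-q)$ is tautological, so the statement for $\tilde H_\lambda$ follows from (M4). Next, let $A=\sum_{s\in\lambda}q^{a(s)}t^{-l(s)}$ and $W=qA+t\bar A$, where the bar inverts $q$ and $t$, and hence every $y_i$. As $\prod_sq^{a(s)}t^{l(s)}=e_N[B_\lambda]$, we have
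\[
N_\lambda(u;q,t)=e_N[B_\lambda]\sum_{k=0}^{2N}(-u)^{k-N}e_k[W].
\]
It remains to see that $W$ is tautological. This is the standard computation of the tangent character of the Hilbert scheme (compare \cite[Section 7]{Mel}). With $Y=\sum_iy_i$, the list \eqref{eq:armleg} gives
\[
(1-q)A=\sum_{i\leq j\leq N}t^{i-j}\bigl(q^{\lambda_i-\lambda_j}-q^{\lambda_i-\lambda_{j+1}}\bigr)=N+(1-t)\sum_{i<j}\frac{y_i}{y_j}-Y.
\]
Combining this with its image under the bar, we obtain
\[
W=\frac q{1-q}\Bigl((1-t)Y\bar Y-Y+t\bar Y\Bigr).\qedhere
\]
\end{proof}

\section{HLV kernels}\label{sec:HLV}
We can now prove the theorem of the introduction. The treatment of the factors $q$ and $t$, and the passage from $\Q$ to $\Z$, follow \cite[Section 7]{Mel}.

\begin{thm}\label{thm:main}
For all $g,n\geq0$, every coefficient of $\HH$ belongs to $\Z[q,t]$. Equivalently, when $\HH$ is expanded in powers of $T$ and in monomial symmetric functions of $X_1,\ldots,X_n$, each term has its coefficient in $\Z[q,t,u_1^{\pm1},\ldots,u_g^{\pm1}]$.
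\end{thm}
\begin{proof}
The two statements are equivalent because only finitely many monomials in the $u_j$ occur with each power of $T$. Let $h$ be a coefficient of $\HH$, and let $\delta\in\Q[q,t]$ be its denominator in lowest terms.

By Proposition \ref{prop:mixed} there is a nonzero $b\in\Q[t]$ such that $b(t)h$ is a polynomial in $t$ over $\Q(q)$. By Proposition \ref{prop:expansion} the coefficients of this polynomial lie in $\Q[q^{\pm1}]$. Hence $\delta$ divides $q^kb(t)$ for some $k$.

Conjugation of partitions exchanges arms and legs, which gives $N_{\lambda'}(u;t,q)=N_\lambda(u;q,t)$. Together with (M1), this shows that $\Omega$, and therefore $h$, is symmetric in $q$ and $t$. So $\delta$ also divides $t^kb(q)$, and its only possible prime factors are $q$ and $t$.

Neither $q$ nor $t$ divides $N_\lambda(1;q,t)$, so the coefficients of $\Omega$ have denominators prime to $qt$. Such fractions form a ring stable under all $p_k$, so $\delta$ is prime to $qt$ as well. Thus $h\in\Q[q,t]$. A polynomial is its own expansion, and Proposition \ref{prop:expansion} now gives $h\in\Z[q,t]$.
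\end{proof}

\begin{rem}
The proof is unchanged if the term $\lambda$ of \eqref{eq:omega} is multiplied by a fixed nonnegative power of $(-1)^{|\lambda|}e_{|\lambda|}[B_\lambda]=t^{\nu(\lambda)}\prod_i\theta(\lambda_i)$. Indeed, this factor is polynomial, tautological and invariant under $(\lambda,q,t)\mapsto(\lambda',t,q)$, and it is a weight up to a power of $t$ that can be absorbed into the $z_k$. For $g=0$, $n=2$ this recovers the admissibility of $\nabla$ proved in \cite[Section 6]{Mel}.
\end{rem}

\end{document}
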